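\documentclass[leqno,preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\gm}{\gamma}
\newcommand{\vk}{\kappa}
\newcommand{\vs}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\nm}[2]{\| #1 \|_{#2}}
\newcommand{\Ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\begin{frontmatter}

\title{Translating solutions of the elastic flow \\ for complete planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete planar curves which move by translation under the length-penalized elastic flow.
First we show that a non-straight translator with bounded curvature is a hairpin, that is, a curve with two parallel ends on the same side, and that its speed obeys a universal bound.
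Next we construct a hairpin for every admissible total turning and every width.
We then classify the graphical translators: they exist exactly for speeds up to $2/(3\sqrt3)$, and they are unique and convex.
Finally we prove that each of them is asymptotically stable.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Translating solutions have been studied for several geometric flows of planar curves.
For the curve shortening flow the only non-straight one is the grim reaper (\cite{mullins}, \cite{hall}).
It models singularities (\cite{ange}) and attracts convex curves with two parallel ends (\cite{ccd}).
For the curve diffusion flow there are rigidity results (\cite{egmww}, \cite{rw}), travelling waves with contact angles (\cite{kk}), and a properly immersed translator (\cite{ow}).
The subject of this paper is the corresponding problem for the elastic flow.

For a planar curve $\gm$ with arc length $s$, we write $'=\pd_s$ and
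\begin{align*}
T=\gm'=(\cos\vs,\sin\vs), \qquad \nu=(-\sin\vs,\cos\vs), \qquad \vk=\vs'.
\end{align*}
The elastic flow is the $L^2$-gradient flow of $\int_\gm(\vk^2/2+\lambda)\,ds$, where $\lambda>0$.
By a dilation we may take $\lambda=1$, and the flow reads
\begin{align} \label{EF}
\pd_t\gm\cdot\nu=V, \qquad V=-\vk''-\tfrac12\vk^3+\vk. \tag{EF}
\end{align}

Let us recall what is known about \eqref{EF}.
For closed curves, A. Polden (\cite{polden}) and G. Dziuk, E. Kuwert, and R. Sch\"atzle (\cite{dks}) proved global existence, and C. Mantegazza and M. Pozzetta (\cite{mp}) proved convergence to an elastica.
For curves whose two ends approach opposite halves of one line, M. Novaga and S. Okabe (\cite{no}) obtained global solutions which subconverge to elasticae.
T. Miura and F. Rupp (\cite{mr-1}, \cite{mr-2}) developed a global theory for complete curves with finite direction energy $\frac12\int_\gm|T-e_1|^2\,ds$.
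Solitons have been studied for the flow without the length term (\cite{aw}; see also \cite{hp} for the Willmore flow).

These results do not cover curves whose ends go to infinity in the {\it same} direction.
For such curves the direction energy is infinite, and no elastica has this shape.
This leads to the question:
``Which curves are {\it translated} by the elastic flow, and do they attract nearby solutions?''
To the best of our knowledge, no analogue of the grim reaper was known for \eqref{EF}.

We call a unit speed curve $\gm:\R\to\R^2$ a {\it translator} of speed $c>0$ if $\gm+cte_1$ solves \eqref{EF}.
This means $V=c\,\nu\cdot e_1$, that is,
\begin{align} \label{T}
\vs'''+\tfrac12(\vs')^3-\vs'=c\sin\vs. \tag{T}
\end{align}
A translator is {\it graphical} if $\nu\cdot e_1$ never vanishes.
It is a {\it hairpin} if $T(s)\to\pm e_1$ exponentially as $s\to\pm\infty$.
The ends of a hairpin are asymptotic to two half-lines pointing in the direction $e_1$.
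Its total turning and its signed width are
\begin{align*}
\int_\R\vk\,ds=n\pi \quad (n \text{ odd}), \qquad w=-\int_\R\sin\vs\,ds.
\end{align*}

Our results are summarized in the following theorem.

\begin{thm} \label{main}
\begin{enumerate}
\item[{\rm (i)}] Every non-straight translator with bounded curvature is a hairpin, and it satisfies $c|n|<27$.
\item[{\rm (ii)}] For every odd integer $n$ and every $w\in\R$ there is a hairpin with total turning $n\pi$ and width $w$.
\item[{\rm (iii)}] A graphical translator of speed $c$ exists if and only if $c\le 2/(3\sqrt3)$.
It is convex, and unique up to translations and reparametrizations.
The widths of these curves fill an interval $[w_0,\infty)$ with $7.4<w_0<7.9$.
\item[{\rm (iv)}] Let $\Gamma$ be a graphical translator with curvature $\vk>0$.
If $\vk^{-1/2}u_0$ is small in $H^2(\R)$, then \eqref{EF} has a global solution $\gm(t)$ starting from $\Gamma+u_0\nu$, and $\gm(t)-cte_1$ converges exponentially to a translate of $\Gamma$.
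\end{enumerate}
\end{thm}

The main difficulty is that \eqref{EF} has no comparison principle, while the energy of a hairpin is infinite and is dissipated at a constant rate.
In place of the energy we use the force vector, which is constant along an elastica (see \cite{ls}).
Its horizontal component is monotone along a translator, and this gives (i).
For (ii) we apply Borsuk's theorem on the stable manifold of a straight end.
Here the delicate limit is $c\to0$, in which a translator may contain many loops.

For (iii) we take the tangent angle as the variable, as in \cite{gh}.
The equation for $\vk^2$ is then of second order and admits a comparison principle.
For (iv) we factor the linearized operator into two second order operators.
In a suitable weighted space one factor is symmetric and non-negative, and the other is accretive.
The passage to nonlinear stability follows the usual scheme for travelling waves (\cite{satt}; see also \cite{psz}).
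We do not treat the uniqueness or stability of non-graphical hairpins, nor large perturbations.

Section \ref{general} deals with general translators and contains the proofs of (i) (Theorem \ref{thm-class}) and (ii) (Theorem \ref{thm-exist}).
Section \ref{graph} deals with graphical translators and contains the proofs of (iii) (Theorem \ref{thm-graph}) and (iv) (Theorem \ref{thm-stab}).

\section{General case} \label{general}

For a solution $\vs$ of \eqref{T}, we set
\begin{align*}
P=1-\tfrac12\vk^2, \qquad F=PT-\vk'\nu=(f,g), \qquad r=|F|.
\end{align*}
The Frenet formulas give $F'=V\nu=-c\sin\vs\,\nu$. Thus
\begin{gather}
f'=c\sin^2\vs, \qquad g'=-c\sin\vs\cos\vs, \label{fg} \\
P=f\cos\vs+g\sin\vs, \qquad \vk'=f\sin\vs-g\cos\vs, \qquad r^2=P^2+(\vk')^2. \label{Pk}
\end{gather}
Since $|F'|\le c$, $\vk^2\le2+2r$, and $|\vk'|\le r$, every solution of \eqref{T} extends to $\R$.
Solutions are real analytic, so $f$ is strictly increasing unless $\vs$ is constant.

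\subsection{Behavior of the ends}

\begin{lem} \label{l-end}
The curvature is bounded as $s\to\infty$ if and only if $\vs$ has a finite limit as $s\to\infty$.
In this case $(\vs,\vk,\vk')\to(j\pi,0,0)$ exponentially for some integer $j$.
The same holds as $s\to-\infty$.
\end{lem}
\begin{proof}
Let $\vk$ be bounded on $[0,\infty)$.
Then $\vk''$ is bounded by \eqref{T}, and $\vk'$ is bounded by interpolation.
Hence $f$ is bounded, and the Lipschitz function $\sin^2\vs$ is integrable by \eqref{fg}.
Therefore $\vs\to j\pi$, and interpolation gives $\vk,\vk'\to0$.
The convergence is exponential because $z^3-z=\pm c$ has no root on the imaginary axis.

Conversely, let $\vs$ have a finite limit, and suppose that $M_i=r(s_i)\to\infty$ for some $s_i\to\infty$.
The functions $\vs_i(\sigma)=\vs(s_i+M_i^{-1/2}\sigma)$ satisfy
\begin{gather*}
\vs_i'''+\tfrac12(\vs_i')^3-M_i^{-1}\vs_i'=cM_i^{-3/2}\sin\vs_i, \\
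\big(M_i^{-1}-\tfrac12\vs_i'(0)^2\big)^2+\vs_i''(0)^2=1.
\end{gather*}
So a subsequence converges near $\sigma=0$ to a non-constant solution of $\vs'''+(\vs')^3/2=0$.
This is impossible, since $\vs_i$ converges to a constant.
Thus $r$ and $\vk$ are bounded.
\end{proof}

A bound on $f$ alone controls the curvature.

\begin{lem} \label{l-bound}
If $|f|\le1$ on $[a,\infty)$, then on this interval
\begin{align*}
r\le\max\{140,(56c)^{2/3}\}, \qquad |\vk|\le K(c):=\max\{17,7c^{1/3}\}.
\end{align*}
\end{lem}
\begin{proof}
From \eqref{Pk} we get
\begin{align} \label{id-g}
g=-(\vk\cos\vs)'+3f\sin\vs\cos\vs-2\sin\vs+3g\sin^2\vs.
\end{align}
Suppose that $M=r(s_0)>140$ for some $s_0\ge a$, and let $I=[s_0,s_0+M/(4c)]$.
On $I$ we have $3M/4\le r\le5M/4$, and hence $|g|\ge M/2$ and $\vk^2\le3M$.
Moreover $\int_I\sin^2\vs\,ds\le2/c=8|I|/M$ by \eqref{fg}.
Since $g$ does not change sign on $I$, integrating \eqref{id-g} gives
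\begin{align*}
\frac M2|I|\le2\sqrt{3M}+5|I|+30|I|.
\end{align*}
As $35<M/4$, this yields $M^{3/2}\le32\sqrt3\,c\le56c$.
The bound on $\vk$ follows from $\vk^2\le2+2r$.
\end{proof}

\begin{thm} \label{thm-class}
Let $\gm$ be a non-straight translator.
Suppose that $\vk$ is bounded or, equivalently, that $\vs$ has finite limits at both ends.
Then $\gm$ is a hairpin, $f$ increases from $-1$ to $1$, and
\begin{align} \label{width}
c|n|<27, \qquad cw=n\pi-\frac12\int_\R\vk^3\,ds.
\end{align}
\end{thm}
\begin{proof}
By Lemma \ref{l-end}, at each end $T$ and $F$ converge exponentially to the same vector, which is $e_1$ or $-e_1$.
Since $f$ is strictly increasing, the limit is $\pm e_1$ as $s\to\pm\infty$.
By \eqref{fg} and Lemma \ref{l-bound},
\begin{align*}
2=c\int_\R\sin^2\vs\,ds\ge\frac{c}{K(c)}\left|\int_\R\vk\sin^2\vs\,ds\right|=\frac{c|n|\pi}{2K(c)}.
\end{align*}
If $K(c)=17$, then $c|n|\le68/\pi$.
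Otherwise $c\le c|n|\le(28/\pi)c^{1/3}$, so that $c|n|\le(28/\pi)^{3/2}<27$.
The formula for $w$ is obtained by integrating \eqref{T}.
\end{proof}

\begin{rem}
{\rm The curvature bound cannot be dropped, since any initial value for \eqref{T} with $|f|>1$ gives a translator which is neither a line nor a hairpin.
For $\lambda=0$ the same argument applies with $P=-\vk^2/2$, and then $F\to0$ at both ends.
Thus, without the length term, every translator with bounded curvature is a line.}
\end{rem}

\subsection{Half translators}

\begin{dfn}
A half translator is a solution of \eqref{T} on $[0,\infty)$ such that $f(0)=0$ and $\vs(s)\to0$ as $s\to\infty$.
Its height is $h=-\int_0^\infty\sin\vs\,ds$.
\end{dfn}

For a half translator, $F\to e_1$ by Lemma \ref{l-end}.
Hence $f$ increases from $0$ to $1$, Lemma \ref{l-bound} applies, and
\begin{align*}
df=c\sin^2\vs\,ds
\end{align*}
is a probability measure on $[0,\infty)$.
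We first consider large speeds.

\begin{lem} \label{l-fast}
A half translator with $c\ge27$ satisfies $|\vs(0)|<\pi/2$.
\end{lem}
\begin{proof}
If $|\vs(0)|\ge\pi/2$, then $1=c\int_0^\infty\sin^2\vs\,ds\ge c\pi/(4K(c))$.
As in the proof of Theorem \ref{thm-class}, this forces $c<27$.
\end{proof}

In the rest of this subsection $c\le1$, and $C$ denotes absolute constants.
By Lemma \ref{l-bound} and \eqref{T}, the quantities $r$, $|\vk|$, $|\vk'|$, and $|\vk''|$ are at most $C$.

\begin{lem} \label{l-int}
For all $\ell\in[0,\infty]$ and $s\ge0$, a half translator satisfies
\begin{gather}
\int_0^\ell(\vk')^2\,ds\le C+C\int_0^\ell\vk^2\,ds, \label{e-1} \\
\int_0^\infty\big(\vk^2+(\vk')^2\big)\,ds\le\frac Cc, \label{e-2} \\
\left|1-r(s)^4-4c\int_s^\infty f(\vk')^2\,ds\right|\le Cc. \label{e-3}
\end{gather}
\end{lem}
\begin{proof}
We obtain \eqref{e-1} by integrating
\begin{align*}
(\vk\vk'+c\cos\vs)'=(\vk')^2+\vk^2-\tfrac12\vk^4.
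\end{align*}
Next we integrate
\begin{align*}
(\vk\sin\vs\cos\vs)'=\vk'\sin\vs\cos\vs+\vk^2-2\vk^2\sin^2\vs
\end{align*}
and use $\int_0^\infty\sin^2\vs\,ds=1/c$.
This gives $\nm{\vk}{L^2}^2\le C/c+c^{-1/2}\nm{\vk'}{L^2}$, which together with \eqref{e-1} proves \eqref{e-2}.

Finally, we have $rr'=F\cdot F'=c\vk'\sin\vs$, and $r^2\sin\vs=gP+f\vk'$ by \eqref{Pk}.
The function $G=\vk-\vk^3/6$ satisfies $G'=P\vk'$. Therefore
\begin{align*}
\big(\tfrac14r^4-cgG\big)'=cf(\vk')^2+c^2G\sin\vs\cos\vs.
\end{align*}
We integrate this over $[s,\infty)$.
By \eqref{e-2}, the last term contributes at most $Cc^2\nm{\vk}{L^2}\nm{\sin\vs}{L^2}\le Cc$, and \eqref{e-3} follows.
\end{proof}

The next two lemmas concern sequences of half translators with $c\to0$. We omit the index.

\begin{lem} \label{l-flat}
Let $a\ge0$, possibly depending on the index.
Suppose that $r\ge1/2$ on $[a,\infty)$ and $c\int_a^\infty f(\vk')^2\,ds\to0$. Then
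\begin{align*}
\int_a^\infty\big(\vk^2+(\vk')^2\big)\,df\to0.
\end{align*}
\end{lem}
\begin{proof}
Fix $\delta>0$. We claim that there is $\eta>0$ such that
\begin{align*}
c\le\eta,\quad r(s)\ge\tfrac12,\quad\vk(s)^2+\vk'(s)^2\ge\delta
\quad\Longrightarrow\quad\int_s^{s+1}(\vk')^2\,ds\ge\eta.
\end{align*}
Otherwise the bound on $\vk''$ gives, as a $C^1$ limit on $[0,1]$, a constant solution of $\vk''+\vk^3/2-\vk=0$ with $r\ge1/2$ and $\vk^2\ge\delta$.
But the only non-zero constant solutions are $\pm\sqrt2$, and for them $r=0$.

Let $S$ be the set of $s\ge a$ at which $f\ge\delta$ and $\vk^2+(\vk')^2\ge\delta$.
Since $f$ is increasing, the claim and Fubini's theorem give $\delta\eta|S|\le\int_a^\infty f(\vk')^2\,ds$.
Hence $\int_Sdf\le c|S|\to0$.
The set $\{f<\delta\}$ has $df$-measure at most $\delta$.
So the upper limit of the integral in question is at most $C\delta$.
\end{proof}

We can now show that a slow half translator either turns many times or is as tall as half a grim reaper.

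\begin{lem} \label{l-slow}
If $c\to0$ and $c\,\vs(0)\to0$, then $c|h|\to\pi/2$.
\end{lem}
\begin{proof}
Let $s_0$ be the first zero of $\vk$ in $[0,\infty)$.
If there is none, we put $s_0=\infty$ and $\vs(s_0)=0$.
We first prove that
\begin{align} \label{tail}
c\int_{s_0}^\infty f(\vk')^2\,ds\to0, \qquad c\,\vs(s_0)\to0.
\end{align}
We may assume $s_0<\infty$.
Then $r(s_0)\ge P(s_0)=1$, and \eqref{e-3} gives the first assertion.
Using \eqref{e-3} again, we see that $r\ge1/2$ on $[s_0,\infty)$ for small $c$.
Hence Lemma \ref{l-flat} yields
\begin{align*}
c\left|\frac{\vs(s_0)}2-\frac{\sin2\vs(s_0)}4\right|=\left|\int_{s_0}^\infty\vk\,df\right|\to0,
\end{align*}
which proves \eqref{tail}.

On $[0,s_0)$ the curvature has one sign. Thus \eqref{e-1} implies
\begin{align*}
c\int_0^{s_0}(\vk')^2\,ds\le Cc+Cc\int_0^{s_0}|\vk|\,ds=Cc+Cc|\vs(0)-\vs(s_0)|\to0.
\end{align*}
Together with \eqref{tail}, this gives $c\int_0^\infty f(\vk')^2\,ds\to0$.
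So $r\to1$ uniformly by \eqref{e-3}, and Lemma \ref{l-flat} applies with $a=0$.

Write $F=r(\cos\psi,\sin\psi)$ with $|\psi|\le\pi/2$.
Then $|\psi(0)|=\pi/2$ and $\psi(\infty)=0$, and \eqref{fg} and \eqref{Pk} give $\psi'=-cr^{-2}P\sin\vs$.
Since $r^2-P=(\vk')^2-P\vk^2/2$, we obtain
\begin{align*}
|ch+\psi(0)|&\le Cc\int_0^\infty|\sin\vs|\big(\vk^2+(\vk')^2\big)\,ds \\
&\le C\left(c\int_0^\infty\big(\vk^2+(\vk')^2\big)\,ds\right)^{1/2}
\left(\int_0^\infty\big(\vk^2+(\vk')^2\big)\,df\right)^{1/2}.
\end{align*}
The right-hand side tends to zero by \eqref{e-2} and Lemma \ref{l-flat}.
\end{proof}

\subsection{Existence of hairpins}

Let $z_+$ be the positive root of $z^3-z-c$. Then
\begin{align} \label{char}
z^3-z-c=(z-z_+)(z^2+z_+z+c/z_+),
\end{align}
and the roots of the second factor have negative real part.
So the local stable manifold of $\vs=0$ is a graph $\vs''=H_c(\vs,\vs')$, tangent to the plane $\vs''+z_+\vs'+(c/z_+)\vs=0$.
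The function $H_c$ depends continuously on $c$.
It is odd, because \eqref{T} is invariant under $\vs\mapsto-\vs$.

\begin{lem} \label{l-odd}
For $0<c_1<27$ there is a continuous map $\Psi:[c_1,27]\times S^1\to\R^2$ such that $\Psi(c,-\tau)=-\Psi(c,\tau)$, and each $\Psi(c,\tau)$ is the pair $(\vs(0),h)$ of a half translator of speed $c$.
\end{lem}
\begin{proof}
Let $\vs$ solve \eqref{T} with $(\vs,\vs')(0)=\rho\tau$ and $\vs''(0)=H_c(\rho\tau)$.
If $\rho>0$ is small, then $\vs$ decays exponentially as $s\to\infty$, uniformly in $(c,\tau)$.
In particular $f$ is strictly increasing with limit $1$.

If $f$ were positive on $\R$, then $\vk$ would be bounded by Lemma \ref{l-bound}, and Theorem \ref{thm-class} would give $f(-\infty)=-1$.
Hence $f$ has a unique zero $\sigma$.
By strict monotonicity, $\sigma$ is continuous in $(c,\tau)$.
The map
\begin{align*}
\Psi(c,\tau)=\Big(\vs(\sigma),\,-\int_\sigma^\infty\sin\vs\,ds\Big)
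\end{align*}
is therefore continuous.
It is odd in $\tau$, since $\vs\mapsto-\vs$ does not change $f$.
\end{proof}

\begin{thm} \label{thm-exist}
There is a constant $\delta>0$ such that the following holds for every odd integer $n$.
\begin{enumerate}
\item[{\rm (i)}] For every $w\in\R$ there is a hairpin with total turning $n\pi$ and width $w$.
\item[{\rm (ii)}] For every $c\in(0,\delta/|n|]$ there is a hairpin with total turning $n\pi$ and speed $c$.
\end{enumerate}
These hairpins are symmetric with respect to a horizontal line.
\end{thm}
\begin{proof}
Consider a half translator with $\vs(0)=-n\pi/2$, extended to $\R$.
Since $\cos\vs(0)=0$ and $f(0)=0$, we have $\vk'(0)=0$.
The function $-n\pi-\vs(-s)$ solves \eqref{T} and has the same initial values as $\vs$, so the two coincide.
We thus obtain a symmetric hairpin with total turning $n\pi$ and width $2h$.

By Lemma \ref{l-slow} there is $\delta_0\in(0,1]$ such that every half translator satisfies
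\begin{align} \label{proper}
c\le\delta_0,\quad c|\vs(0)|\le\delta_0\quad\Longrightarrow\quad c|h|\ge1.
\end{align}

For (i), put $Z=(-n\pi/2,w/2)$.
Choose $c_1>0$ with $c_1|n|\pi/2\le\delta_0$ and $c_1|w|<2$.
By \eqref{proper}, the loop $\Psi(c_1,\cdot)$ misses the segment from $0$ to $Z$.
Its winding number about $Z$ therefore equals its winding number about $0$, which is odd by Borsuk's theorem.
On the other hand, $\Psi(27,\cdot)$ lies in the strip $(-\pi/2,\pi/2)\times\R$ by Lemma \ref{l-fast}.
Its winding number about $Z$ is zero.
Hence $\Psi$ takes the value $Z$.

For (ii), put $\delta=\delta_0/2$ and $c_1=c$.
The second component of $\Psi(c,\cdot)$ is odd, so it vanishes somewhere.
At such a point $|\vs(0)|>\delta_0/c\ge2|n|$ by \eqref{proper}.
The first component is also odd and continuous, so it takes the value $-n\pi/2$.
\end{proof}

In view of \eqref{width}, the supremum of the speeds of hairpins with total turning $n\pi$ is comparable to $1/|n|$.

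\section{Graphical case} \label{graph}

\subsection{Existence and uniqueness}

Put $\om=\vs+\pi$.
On an interval where $\vk\ne0$, we regard $p=\vk^2$ as a function of $\om$ and denote $d/d\om$ by a dot.
Then $\dot p=2\vk'$ and $\vk\ddot p=2\vk''$, so that \eqref{T} becomes
\begin{align} \label{p-eq}
\ddot p+p=2-\frac{2c\sin\om}{\vk}.
\end{align}
For any $C^2$ function $y$ on a subinterval of $(0,\pi)$ we have
\begin{align*}
\frac{d}{d\om}\left(\sin^2\om\,\frac{d}{d\om}\frac{y}{\sin\om}\right)=(\ddot y+y)\sin\om.
\end{align*}
Consequently
\begin{align} \label{max}
\ddot y+y\le0 \quad\text{at every interior maximum point of } y/\sin\om.
\end{align}

\begin{lem} \label{l-convex}
A non-straight translator is graphical if and only if it bounds a convex region.
In this case it is a hairpin, and it can be oriented so that $\vk>0$ and $\om$ increases from $0$ to $\pi$.
Moreover $p/\sin\om\to0$ at both ends.
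\end{lem}
\begin{proof}
Let $\gm$ be graphical, and orient it so that $0<\om<\pi$.
Let $I$ be a maximal interval on which $\vk\ne0$.
Then $p/\sin\om\to0$ at both ends of $I$.
At a finite end this is clear.
At an infinite end the monotone function $\om$ converges, so Lemma \ref{l-end} shows that $\sin\om$, $p$, and $\dot p$ tend to zero.
Thus $p/\sin\om$ has an interior maximum, and \eqref{p-eq} and \eqref{max} give $\vk>0$ on $I$.
We conclude that $\vk\ge0$ on $\R$ and $\int_\R\vk\,ds\le\pi$.

The boundary of a convex region has the same two properties for a suitable orientation.
In either case Theorem \ref{thm-class} shows that $\gm$ is a hairpin with $n=1$.
We may then assume that $\om$ increases from $0$ to $\pi$, and it does so strictly by analyticity.
At a zero of $\vk$ we would have $\vk''=-c\sin\om<0$, which contradicts $\vk\ge0$.
Hence $\vk>0$, and $\gm$ is both graphical and convex.
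\end{proof}

The classification of graphical translators is now reduced to the equation
\begin{align} \label{P}
\mathcal M_c(p):=-\ddot p-p+2-\frac{2c\sin\om}{\sqrt p}=0 \quad\text{in } (0,\pi).
\end{align}

\begin{lem} \label{l-comp}
Let $p,q\in C^2(0,\pi)$ be positive, with $\mathcal M_c(p)\le0\le\mathcal M_c(q)$.
If $p/\sin\om\to0$ at both ends, then $p\le q$.
\end{lem}
\begin{proof}
Otherwise $y=p-q$ is such that $y/\sin\om$ has a positive interior maximum.
At this point $\ddot y+y\ge2c\,(q^{-1/2}-p^{-1/2})\sin\om>0$, contrary to \eqref{max}.
\end{proof}

Let $c_0=2/(3\sqrt3)$.
For $0<c\le c_0$ we define $m$ and $\mu$ by
\begin{align*}
m+\tfrac12m^3=c=\mu-\mu^3, \qquad 0<m<\mu\le1/\sqrt3.
\end{align*}

\begin{thm} \label{thm-graph}
A graphical translator of speed $c$ exists if and only if $c\le c_0$.
It is unique up to translations and reparametrizations, and
\begin{align} \label{pinch}
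m\sin\om\le\vk\le\mu\sin\om.
\end{align}
Its width is a continuous and strictly decreasing function of $c$.
This function maps $(0,c_0]$ onto $[w_0,\infty)$, where $7.4<w_0<7.9$.
\end{thm}
\begin{proof}
If $c>c_0$, the quadratic factor in \eqref{char} has non-real roots.
Then the origin is a focus for $\vs''=H_c(\vs,\vs')$, and the curvature of any hairpin changes sign infinitely often.
By Lemma \ref{l-convex} there is no graphical translator.

Let $c\le c_0$. A direct computation gives
\begin{align*}
\mathcal M_c(m^2\sin^2\om)=-3m^2\cos^2\om\le0, \qquad
\mathcal M_c(\mu^2\sin^2\om)=3\mu^2\sin^2\om\ge0.
\end{align*}
The method of sub- and supersolutions yields a solution of \eqref{P} between these two functions on each interval $[\varepsilon,\pi-\varepsilon]$.
By interior estimates, a subsequence converges as $\varepsilon\to0$ to a solution $p_c$ on $(0,\pi)$ with the same bounds.
The equation $\om'=\sqrt{p_c(\om)}$ then defines a graphical translator on all of $\R$, and it satisfies \eqref{pinch}.
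Uniqueness follows from Lemmas \ref{l-convex} and \ref{l-comp}.

The width is $w(c)=\int_0^\pi p_c^{-1/2}\sin\om\,d\om$.
If $c<\tilde c\le c_0$, then $\mathcal M_{\tilde c}(p_c)<0$.
Hence $p_c\le p_{\tilde c}$ and $p_c\not\equiv p_{\tilde c}$, so $w$ is strictly decreasing.
By compactness and uniqueness, $p_c$ depends continuously on $c$ in $C^2_{\rm loc}(0,\pi)$.
So $w$ is continuous by \eqref{pinch} and dominated convergence.
Finally, \eqref{width} and \eqref{pinch} give
\begin{align*}
\pi\big(1-\tfrac14\mu^2\big)\le c\,w(c)\le\pi\big(1-\tfrac14m^2\big).
\end{align*}
Thus $w(c)\to\infty$ as $c\to0$.
For $c=c_0$ we have $\mu^2=1/3$ and $m>0.36$, which gives the bounds on $w_0=w(c_0)$.
\end{proof}

\begin{rem}
{\rm As $c\to0$, both $m/c$ and $\mu/c$ tend to $1$.
By \eqref{pinch}, the graphical translators, dilated by the factor $c$, converge to the grim reaper $\vk=\sin\om$.}
\end{rem}

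\subsection{Linearized flow}

From now on we fix $c\in(0,c_0]$ and the graphical translator $\Gamma$ of speed $c$.
The symbols $\vk$, $\vs$, $\om$, $T$, $\nu$, and $V$ refer to $\Gamma$, and constants may depend on $c$. We set
\begin{align*}
\vp=\nu\cdot e_1=\sin\om, \qquad b=\frac{\vk'}{\vk}, \qquad W=\frac V\vk=\frac{c\vp}{\vk}.
\end{align*}
By \eqref{T},
\begin{align} \label{bW}
b'+b^2=\frac{\vk''}{\vk}=1-\tfrac12\vk^2-W, \qquad W'+bW=-c\cos\vs.
\end{align}

\begin{lem} \label{l-coef}
We have $1-\mu^2\le W\le c/m$ and $|b|\le\mu$.
All derivatives of $b$ and $W$ are bounded, and all derivatives of $\vk$ and $\vp$ are $O(\vk)$.
\end{lem}
\begin{proof}
The bounds on $W$ follow from \eqref{pinch}, and they give $b'\le\mu^2-b^2$.
If $|b|>\mu$ at some point, then $b$ would blow up at a finite value of $s$.
The remaining assertions follow by induction from \eqref{bW}, $\vk'=b\vk$, and $\vp=W\vk/c$.
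\end{proof}

We work in the spaces
\begin{align*}
X^j=\{u\mid\vk^{-1/2}u\in H^j(\R)\}, \qquad \nm uj=\nm{\vk^{-1/2}u}{H^j(\R)}.
\end{align*}
The inner product of $X^0$ is $\Ip uv=\int_\R uv\,\vk^{-1}\,ds$.
By Lemma \ref{l-coef}, $\nm uj$ is equivalent to $\sum_{i\le j}\nm{u^{(i)}}0$, and
\begin{align} \label{inter}
\nm u{L^\infty}\le C\nm u1, \qquad \nm u3^2\le C\nm u2\nm u4.
\end{align}
Since $\int_\R\vk\,ds=\pi$, the function $\vp$ belongs to every $X^j$.

Consider curves of the form
\begin{align} \label{ansatz}
\gm(s,t)=\Gamma(s)+cte_1+u(s,t)\nu(s).
\end{align}
Let $J=((1-\vk u)^2+(u')^2)^{1/2}$.
The unit normal of $\gm$ is $((1-\vk u)\nu-u'T)/J$.
If $V[u]$ denotes the right-hand side of \eqref{EF} for the curve $\Gamma+u\nu$, then \eqref{EF} is equivalent to
\begin{align} \label{N}
\pd_tu=N(u):=\frac{JV[u]+cu'\cos\vs}{1-\vk u}+c\sin\vs.
\end{align}
We have $N(0)=0$. Let $L=DN(0)$.

\begin{lem} \label{l-fact}
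It holds that $L=-BA$, where
\begin{align*}
Au=-u''+bu'-\vk^2u, \qquad Bv=-v''-(bv)'+(W-\vk^2)v.
\end{align*}
\end{lem}
\begin{proof}
Put $Yu=u''+\vk^2u$.
Under the variation $u\nu$, the curvature changes to first order by $Yu$, and $\pd_s$ changes by $\vk u\,\pd_s$.
The factor $J/(1-\vk u)$ has no first order term. Hence
\begin{align*}
Lu=-(Yu)''+\big(1-\tfrac32\vk^2\big)Yu+(c\cos\vs-\vk\vk')u'-\big((\vk')^2+2\vk\vk''\big)u.
\end{align*}
On the other hand, $-Au=Yu-bu'$, so that
\begin{align*}
-BAu=-(Yu)''+\big((b'+b^2)u'\big)'-(\vk\vk'u)'+(W-\vk^2)(Yu-bu').
\end{align*}
By \eqref{bW}, the coefficients of $u''$, $u'$, and $u$ in the two expressions agree.
\end{proof}

We decompose $u\in X^0$ as
\begin{align} \label{dec}
u=\ell(u)\vp+u^\perp, \qquad \ell(u)=\frac2\pi\int_\R u\vp\vk\,ds=\frac2\pi\int_0^\pi u\sin\om\,d\om.
\end{align}

\begin{lem} \label{l-coer}
The operator $A$ is symmetric in $X^0$, and $A\vp=0$.
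For $u,v\in X^2$, the form $Q(u)=\Ip{Au}u$ and the operator $B$ satisfy
\begin{align} \label{coer}
\frac1C\nm{u^\perp}0^2\le Q(u)\le C\nm{Au}0^2, \qquad \Ip{Bv}v\ge\frac16\nm v0^2.
\end{align}
\end{lem}
\begin{proof}
We have $Au=-\vk(u'/\vk)'-\vk^2u=-\vk^2(\ddot u+u)$.
So $A$ is symmetric and $A\vp=0$.
As a function of $\om$, the function $y=u^\perp$ belongs to $H^1_0(0,\pi)$ and is orthogonal to $\sin\om$. Hence
\begin{align*}
Q(u)=Q(y)=\int_0^\pi(\dot y^2-y^2)\,d\om\ge\frac34\int_0^\pi\dot y^2\,d\om.
\end{align*}
By \eqref{pinch} and Hardy's inequality,
\begin{align*}
\nm y0^2=\int_0^\pi\frac{y^2}{\vk^2}\,d\om\le\frac1{m^2}\int_0^\pi\frac{y^2}{\sin^2\om}\,d\om\le C\int_0^\pi\dot y^2\,d\om.
\end{align*}
This proves the first inequality.
The second follows from it and $Q(u)=\Ip{Au}y\le\nm{Au}0\nm y0$.

For the third, write $v=\vk^{1/2}z$.
Integrating by parts and using \eqref{bW}, we find
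\begin{align*}
\Ip{Bv}v&=\int_\R\Big\{\big(z'+\tfrac32bz\big)\big(z'-\tfrac12bz\big)+(W-\vk^2)z^2\Big\}\,ds \\
&=\int_\R\Big\{(z')^2+\big(\tfrac32W-\tfrac12-\tfrac34\vk^2-\tfrac14b^2\big)z^2\Big\}\,ds.
\end{align*}
By \eqref{pinch} and Lemma \ref{l-coef}, the coefficient of $z^2$ is at least $1-\frac52\mu^2\ge\frac16$.
\end{proof}

Fix $\beta>0$ such that $4\beta Q(u)\le\nm{Au}0^2/6$ for all $u\in X^2$. We define
\begin{align*}
\bE&=\{v\mid e^{\beta t}v\in L^2(0,\infty;X^4)\cap H^1(0,\infty;X^0)\}, \\
\bF&=\{\zeta\mid e^{\beta t}\zeta\in L^2(0,\infty;X^0)\},
\end{align*}
with their natural norms.
The trace theorem gives $\sup_te^{\beta t}\nm{v(t)}2\le C\nm v\bE$.

\begin{lem} \label{l-lin}
For $\zeta\in\bF$ and $v_0\in X^2$ there is a unique pair $(v,\alpha)\in\bE\times\R$ such that
\begin{align} \label{lin}
\pd_tv=Lv+\zeta, \qquad v(0)+\alpha\vp=v_0.
\end{align}
It satisfies $\nm v\bE+|\alpha|\le C(\nm\zeta\bF+\nm{v_0}2)$.
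\end{lem}
\begin{proof}
By Lemma \ref{l-coef}, $\vk^{-1/2}L\vk^{1/2}$ equals $-\pd_s^4$ plus lower order terms with bounded coefficients.
Hence, for large $\Lambda$, the operator $\pd_t-L+\Lambda$ has maximal $L^2$-regularity on $(0,\infty)$ in $X^0$, with domain $X^4$ and trace space $X^2$.
In particular, the problem $\pd_tu=Lu+\zeta$, $u(0)=v_0$ has a unique solution on every finite time interval.
Lemmas \ref{l-fact} and \ref{l-coer} give
\begin{align*}
\frac d{dt}Q(u)&=-2\Ip{BAu}{Au}+2\Ip{\zeta}{Au} \\
&\le-\frac16\nm{Au}0^2+6\nm\zeta0^2\le-4\beta Q(u)+6\nm\zeta0^2.
\end{align*}
Put $D=\nm\zeta\bF+\nm{v_0}2$.
Integrating this inequality and using \eqref{coer}, we get $\nm{u^\perp}\bF\le CD$.

Since $L\vp=0$, we have $\frac d{dt}\ell(u)=\ell(Lu^\perp)+\ell(\zeta)$.
All derivatives of $\vp\vk$ are $O(\vk^2)$, so integration by parts shows that
\begin{align*}
\left|\frac d{dt}\ell(u)\right|\le C\big(\nm{u^\perp}0+\nm\zeta0\big).
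\end{align*}
Therefore $\ell(u)$ has a limit $\alpha$ as $t\to\infty$, with $|\alpha|\le CD$.
By Young's inequality for convolutions, $\nm{e^{\beta t}(\ell(u)-\alpha)}{L^2(0,\infty)}\le CD$.
Thus $v=u-\alpha\vp$ solves \eqref{lin} and $\nm v\bF\le CD$.
Applying maximal regularity to
\begin{align*}
(\pd_t-L+\Lambda)(e^{\beta t}v)=e^{\beta t}\zeta+(\Lambda+\beta)e^{\beta t}v,
\end{align*}
we obtain $\nm v\bE\le CD$.

If $\zeta=0$ and $v_0=0$, then any solution satisfies $v\equiv-\alpha\vp$.
This belongs to $\bE$ only if $\alpha=0$, which proves uniqueness.
\end{proof}

\subsection{Convergence to a translator}

Let $R(u)=N(u)-Lu$.

\begin{lem} \label{l-R}
If $u,\tilde u\in X^4$ are small in $X^2$, then
\begin{align*}
\nm{R(u)-R(\tilde u)}0\le C(\nm u2+\nm{\tilde u}2)\nm{u-\tilde u}4+C(\nm u4+\nm{\tilde u}4)\nm{u-\tilde u}2.
\end{align*}
\end{lem}
\begin{proof}
The curvature of $\Gamma+u\nu$ is an affine function of $u''$ with coefficients depending on $(s,u,u')$.
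Hence $N(u)$ is a linear combination of
\begin{align*}
1,\quad u'',\quad(u'')^2,\quad(u'')^3,\quad u''',\quad u''u''',\quad u''''.
\end{align*}
The coefficients are smooth functions of $(s,u,u')$, and all their derivatives are bounded for $|u|+|u'|\le1$.
So $|DR(u)y|$ is at most a constant times
\begin{align*}
&(|u|+|u'|)\sum_{i\le4}|y^{(i)}|+\big(|u''|+|u''|^2+|u'''|\big)|y''|+|u''||y'''| \\
&\qquad+(|y|+|y'|)\big(|u''|+|u''|^3+|u'''|+|u''u'''|+|u''''|\big).
\end{align*}
By \eqref{inter}, this gives $\nm{DR(u)y}0\le C(\nm u2\nm y4+\nm u4\nm y2)$.
It remains to integrate along the segment from $\tilde u$ to $u$.
\end{proof}

\begin{lem} \label{l-trans}
For small $|\xi|$, the curve $\Gamma+\xi e_1$ is a reparametrization of $\Gamma+u_\xi\nu$, where $\xi\mapsto u_\xi$ is smooth with values in $X^4$.
Moreover $N(u_\xi)=0$ and $\nm{u_\xi-\xi\vp}4\le C\xi^2$.
\end{lem}
\begin{proof}
We solve $\Gamma(s)+u\nu(s)=\Gamma(\sigma)+\xi e_1$ for $(\sigma,u)$ near $(s,0)$ by the implicit function theorem.
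This can be done uniformly in $s$, and $\sigma-s$ is bounded together with all its derivatives in $(s,\xi)$.
Differentiating in $\xi$ and multiplying by $\nu(\sigma)$, we get
\begin{align*}
\pd_\xi u_\xi(s)=\frac{\vp(\sigma)}{\nu(s)\cdot\nu(\sigma)}.
\end{align*}
Since $|b|\le\mu$, we have $\vk(\sigma)\le C\vk(s)$.
By Lemma \ref{l-coef}, $\pd_\xi u_\xi$ and all its derivatives in $(s,\xi)$ are then $O(\vk(s))$.
As $\vk\in X^0$ and $\pd_\xi u_\xi|_{\xi=0}=\vp$, the smoothness and the estimate follow.
Finally $N(u_\xi)=0$, because $\Gamma+\xi e_1$ is a translator of speed $c$.
\end{proof}

We now prove the stability of $\Gamma$.

\begin{thm} \label{thm-stab}
There are $\varepsilon>0$ and $C>0$ with the following property.
If $\nm{u_0}2\le\varepsilon$, then \eqref{N} has a unique solution with $u(0)=u_0$ which belongs to $L^2(0,t_1;X^4)\cap H^1(0,t_1;X^0)$ for every $t_1>0$.
Moreover there is $\xi\in\R$ such that
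\begin{align*}
|\xi|+\sup_{t\ge0}e^{\beta t}\nm{u(t)-u_\xi}2\le C\nm{u_0}2.
\end{align*}
In particular, the solution \eqref{ansatz} of \eqref{EF} approaches $\Gamma+(ct+\xi)e_1$ exponentially.
\end{thm}
\begin{proof}
Put $\rho=\nm{u_0}2^{1/2}$.
For $|\xi|\le\rho$ and $\nm v\bE\le\rho$, let $(\hat v,\alpha)$ be the solution of \eqref{lin} with the data
\begin{align*}
\zeta_\xi(v)=R(u_\xi+v)-R(u_\xi), \qquad v_0=u_0-u_\xi.
\end{align*}
By Lemmas \ref{l-R} and \ref{l-trans} and the trace inequality,
\begin{align*}
\nm{\zeta_\xi(v)-\zeta_\xi(\tilde v)}\bF\le C\rho\nm{v-\tilde v}\bE
\end{align*}
for $v$ and $\tilde v$ in this ball, and $\zeta_\xi(0)=0$.
The solution of \eqref{lin} with the data $(0,-\xi\vp)$ is $(0,-\xi)$.
Since $\nm{v_0+\xi\vp}2\le C\rho^2$, Lemma \ref{l-lin} gives
\begin{align} \label{fix}
\nm{\hat v}\bE+|\alpha+\xi|\le C\rho^2.
\end{align}
So, if $\varepsilon$ is small, $v\mapsto\hat v$ is a contraction of the ball, uniformly in $\xi$.
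Let $v_\xi$ be its fixed point and $\alpha(\xi)$ the corresponding value of $\alpha$.

For fixed $v$, Lemma \ref{l-R} shows that $\zeta_\xi(v)(t)\in X^0$ is continuous in $\xi$ for almost every $t$, and that its norm is at most $C\rho\nm{v(t)}4$.
By dominated convergence, $\xi\mapsto\zeta_\xi(v)\in\bF$ is continuous.
Hence $v_\xi$ and $\alpha(\xi)$ are continuous in $\xi$.
By \eqref{fix} we have $\alpha(-\rho)\ge0\ge\alpha(\rho)$, so $\alpha(\xi)=0$ for some $\xi\in[-\rho,\rho]$.

For this $\xi$, put $u=u_\xi+v_\xi$. Then $u(0)=u_0$.
Since $R(u_\xi)=-Lu_\xi$, we also have
\begin{align*}
\pd_tu=Lv_\xi+R(u)+Lu_\xi=N(u).
\end{align*}
The asserted estimate follows from \eqref{fix}.

Finally, let $\tilde u$ be another solution which agrees with $u$ at a time $t_0$.
On a short interval $[t_0,t_0+\tau]$, both solutions are small in $C([t_0,t_0+\tau];X^2)$ and in $L^2(t_0,t_0+\tau;X^4)$.
Their difference solves $\pd_ty=Ly+R(u)-R(\tilde u)$ with $y(t_0)=0$.
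The maximal regularity constant is independent of $\tau\le1$, so Lemma \ref{l-R} forces $y=0$ on this interval.
Hence the solution is unique.
\end{proof}

Theorem \ref{main} follows from Theorems \ref{thm-class}, \ref{thm-exist}, \ref{thm-graph}, and \ref{thm-stab}, together with Lemma \ref{l-convex}.

\end{document}
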